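\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{prop}

\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\YY}{\mathfrak{Y}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
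\newcommand{\DD}{\mathbb{D}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\hd}{{}^{\dagger}}
\newcommand{\RG}{\mathbb{R}\underline{\Gamma}^{\dagger}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\Isoc}{\mathrm{Isoc}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\riso}{\xrightarrow{\ \sim\ }}

\title{Overconvergent $F$-isocrystals and overcoherence\\
through finite \'etale covers of affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a smooth variety over a perfect field of characteristic $p>0$.
We give a short proof of Caro's theorem that the overconvergent
$F$-isocrystals on $Y$ and the overcoherent $F$-isocrystals on $Y$ form
equivalent categories. The proof rests on the fact that a smooth affine
variety in characteristic $p$ is a retract of a finite \'etale cover of an
affine space. It does not desingularize a compactification of $Y$, and it
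uses neither proper descent nor the full faithfulness theorems of Kedlaya
and Tsuzuki. It applies equally without Frobenius structures. We also
recover the d\'evissage of overcoherent $F$-complexes.
\end{abstract}

\tableofcontents

\section*{Introduction}

Berthelot attached two kinds of $p$-adic coefficients to varieties over a
perfect field of characteristic $p$. Overconvergent $F$-isocrystals live on
rigid analytic tubes and play the part of lisse sheaves. Arithmetic
$\D$-modules live on formal schemes and carry the cohomological operations.
To use the two together, one has to recognize the first among the second.

Take a proper smooth formal scheme $\PP$, a divisor $T$ and a closed
subscheme $X$ of its special fibre $P$, and suppose that $Y=X\setminus T$
is smooth. When $X=P$, Berthelot's functor $\spe_*$ makes the comparison
\cite{Be1}. When $X$ is smooth, one lifts $X$ locally and glues
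\cite{Ca5}. The difficulty is that $X$ is in general singular along $T$.
Caro overcame it first on a dense open subset of $Y$ \cite{Ca3}, and then
proved in \cite[2.3.1]{Ca4} that for every smooth variety $Y$ there is a
canonical equivalence
\[
 \spe_{Y,+}\colon F\text{-}\Isoc^{\dagger}(Y/K)\cong
 F\text{-}\Isoc^{\dagger\dagger}(Y/K).
\]
His proof uses $\D$-modules on weak formal schemes, an induction on
supports with de Jong's alterations, the full faithfulness theorems of
Kedlaya \cite{Ke1} and Tsuzuki \cite{Ts}, and a theorem on the propagation
of overcoherence which allows him to glue. His second proof \cite{Ca7}
removes the Frobenius structure and also treats non-proper $\PP$, a case we
do not consider. It uses alterations, Shiho's proper descent, full
faithfulness of restriction to a dense open subset, and holonomicity
without Frobenius. Abe and Lazda \cite{AL} and Lazda \cite{La} relate
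$\spe_{Y,+}$ to direct constructions on the tube, building on Caro's work.
Qin \cite{Qin} compares isocrystals with solid $\D$-modules by means of
analytic stacks, but does not undertake a precise comparison with Caro's
theory.

Our proof leaves the singularities of $X$ alone. Put $U=P\setminus T$ and
let $r$ be the codimension of $Y$. If an isocrystal on $Y$ is the
restriction of an overconvergent isocrystal $G$ on $U$, then its
$\D$-module ought to be $\RG_X(\spe_*G)[r]$, and this is overcoherent for
formal reasons. The main observation is that, when $U$ is affine,
\emph{every overconvergent isocrystal on $Y$ is a direct summand of such a
restriction}.

The paper is arranged as follows. The first part states the results we
quote, and shows by comparing two graphs that a coherent module supported
in $X$ sees the divisor $T$ only through $T\cap X$ (see \ref{divisor}).
The second part proves the observation above (see \ref{summand}), compares
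morphisms on the two sides by a Koszul complex (see \ref{hom}), and
constructs $\spe_+$ as the image of an idempotent (see \ref{exist}). The
only gluing needed is that of sheaves on $\PP$. The third part obtains
essential surjectivity by pushing forward to an affine space. This gives
the description \cite[2.3.2]{Ca4} of the image (see \ref{frame}), the main
theorem together with the independence of all choices (see \ref{main}),
and the d\'evissage \cite[3.1.2]{Ca4} (see \ref{dev}).

We quote the general formalism of the two theories and two earlier cases
of the comparison: the convergent case and the case $X=P$. Both of Caro's
proofs start from these as well. Alterations enter only through this
common background, by way of Berthelot's coherence theorem \cite{Be3}. No
result of \cite{Ca4} or \cite{Ca7} is used in the proof.

Finite \'etale covers of affine space are due to Kedlaya \cite{Ke2}, as is
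the idea of pushing isocrystals forward along them \cite[\S7]{Ke1}; we use
Achinger's form of the result \cite[5.2.1]{Ac}. Passing to the normal
bundle is a classical device (compare \cite{El}). From Caro's papers we
borrow the practice of testing statements away from $T$, and that of
recovering a module from an adjunction morphism.

\section*{Notations}

We fix a complete discrete valuation ring $\V$ whose fraction field $K$
has characteristic $0$ and whose residue field $k$ is perfect of
characteristic $p$. The letter $F$ stands for a fixed power of Frobenius,
lifted to $\V$ whenever Frobenius structures are considered. Varieties are
reduced, separated and of finite type over $k$. Formal schemes are
separated and of finite type over $\V$, and roman letters denote their
special fibres. A \emph{divisor} is the support, possibly empty, of an
effective Cartier divisor. We abbreviate $\OO_\PP(\hd T)_\Q$ and
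$\D^\dagger_\PP(\hd T)_\Q$ to $\OO(\hd T)$ and $\D(\hd T)$, and we write
$\U=\PP\setminus T$.

A \emph{frame} is a triple $\bY=(\PP,T,X)$, where $\PP$ is a proper smooth
formal scheme, $T$ is a divisor of $P$, and $X\subset P$ is closed with
$Y=X\setminus T$ smooth. Everything below splits along the connected
components of $P$ and of $Y$ (for $Y$, by the Mayer--Vietoris triangle of
\ref{formal}). So we treat $P$ as connected and $Y$ as having pure
dimension $d_Y$.

An \emph{open subframe} is a frame $(\PP,T',X)$ with $T'\supset T$. A
statement holds \emph{locally on $Y$} if it holds on finitely many open
subframes $(\PP,T_\alpha,X)$ such that the $X\setminus T_\alpha$ cover $Y$.
The complement of a dense affine open subset of $P$ is a divisor. Hence the
open subframes with $P\setminus T'$ affine give a basis of the topology
of $Y$.

\section{Coherent arithmetic $\D$-modules on a frame}

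\subsection{Review of the formalism}

In this subsection $\PP$ is smooth, not necessarily proper, and $T$ is a
divisor of $P$. There is a survey of the $\D$-module statements in
\cite[\S1]{Ca6}.

\begin{vide}[Isocrystals]\label{isoc}
See \cite[\S2]{Be2} or \cite{LS}. The categories $\Isoc^\dagger(Y/K)$ are
abelian, have inverse images, and satisfy Zariski descent. The functor
$E\mapsto\widehat E$ to convergent isocrystals is exact and faithful. We
call a morphism $\widehat E\to\widehat E'$ \emph{overconvergent} if it
comes from a morphism $E\to E'$.

Overconvergent isocrystals can also be described locally on any proper $X$
containing $Y$ as an open subset. After embedding an open part of $X$ in a
formal scheme which is smooth along $Y$, they are the coherent
$j^\dagger\OO$-modules on the tube with an overconvergent connection. A
section of a coherent $j^\dagger\OO$-module which vanishes on $]Y[$ is
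zero.
\end{vide}

\begin{vide}[Restriction to $\U$]\label{cons}
The ring $\D(\hd T)$ is coherent, and $\D(\hd T')$ is flat over it for
$T'\supset T$. A coherent $\D(\hd T)$-module which vanishes on $\U$ is zero
\cite[4.3.10--12]{Be1}. Thus restriction to $\U$ is faithful on coherent
modules, and it detects exactness and isomorphisms.
\end{vide}

\begin{vide}[Operations]\label{formal}
See \cite[\S4]{Be5}, \cite[\S1.1]{Ca2} and \cite[\S2.2]{Ca1}. For every
$T$, the category $D^{\mathrm b}_{\mathrm{coh}}(\D(\hd T))$ is a full
subcategory of Berthelot's category
$\underrightarrow{LD}^{\mathrm b}_{\Q,\mathrm{qc}}
(\widehat\D_\PP^{(\bullet)})$ of quasi-coherent complexes. Cohomology
sheaves of the latter are taken after passing to the limit on the level.
Quasi-coherent complexes have transitive operations $f^!$ and $f_+$, which
agree with those defined relative to $T$ and $f^{-1}(T)$.

For $Z\subset P$ closed there is a triangle
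$\RG_Z\E\to\E\to\E(\hd Z)\to$. Both functors commute with $f^!$ and have
Mayer--Vietoris triangles, and
\[
 \RG_Z\RG_{Z'}=\RG_{Z\cap Z'},\qquad (\hd Z)(\hd Z')=(\hd Z\cup Z').
\]
If $Z$ is a divisor, $\E(\hd Z)$ is a complex of $\D(\hd Z)$-modules. If in
addition $\E$ is $\D(\hd T)$-coherent, then $\E(\hd Z)$ is its extension of
scalars to $\D(\hd T\cup Z)$. For such $\E$ we therefore have $\RG_T\E=0$,
and by Mayer--Vietoris $\RG_X\E=\RG_{X\cup T}\E$ for every closed $X$.

Virrion's dual $\DD_T$ preserves
$D^{\mathrm b}_{\mathrm{coh}}(\D(\hd T))$ and commutes with enlarging $T$
\cite[I.3--4]{Vi1}.
\end{vide}

\begin{vide}[Direct images]\label{direct}
(a) (Berthelot--Kashiwara; \cite[5.3.3]{Be5}, \cite[3.1.6]{Ca1}.) Let
$u\colon\ZZ\hookrightarrow\PP$ be a closed immersion with $\ZZ$ smooth and
$T\cap Z$ a divisor of $Z$. Then $u_+$ and $u^!$ are quasi-inverse
equivalences between coherent $\D(\hd T\cap Z)$-modules on $\ZZ$ and
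coherent $\D(\hd T)$-modules supported in $Z$.

(b) (\cite{Vi2}, \cite[\S1.2]{Ca2}.) Let $f\colon\PP'\to\PP$ be proper and
smooth, and put $T'=f^{-1}(T)$. On bounded coherent complexes over
$\D(\hd T')$ and $\D(\hd T)$, the functors $f_+$ and $f^!$ preserve
coherence, $f_+$ is left adjoint to $f^!$, and
$\DD_Tf_+\cong f_+\DD_{T'}$.
\end{vide}

\begin{vide}[Overcoherence]\label{over}
A coherent module or bounded coherent complex $\E$ over $\D(\hd T)$ is
\emph{overcoherent} if, for every smooth $g\colon\QQ\to\PP$ and every
divisor $Z$ of $Q$, the complex $(g^!\E)(\hd Z)$ is
$\D(\hd g^{-1}(T))$-coherent. This property is local on $\PP$. It passes to
direct summands and cohomology sheaves, and it is preserved by $\RG_Z$, by
extraordinary inverse images and by enlarging $T$ \cite[\S3.1]{Ca1}.
\end{vide}

\subsection{The convergent case and the case $X=P$}

\begin{vide}\label{pull}
A \emph{morphism of frames} $f\colon\bY'\to\bY$ is a smooth morphism
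$\PP'\to\PP$ with $f(U')\subset U$ and $f(Y')\subset Y$. We put
\[
 f^*\E=\RG_{X'}(\hd T')f^!\E\,[d_Y-d_{Y'}].
\]
We also admit Frobenius as a semilinear endomorphism of every frame, with
Berthelot's inverse image $F^*$ \cite{Be4}. By \ref{formal}, these inverse
images are transitive.
\end{vide}

\begin{vide}[The convergent case]\label{conv}
By \cite[\S2.5 and \S4]{Ca5} there is an exact, fully faithful functor
$\spe_{Y\hookrightarrow\U,+}$ from convergent isocrystals on $Y$ to
coherent $\D^\dagger_{\U,\Q}$-modules. Its essential image is stable under
duality. It consists of the modules $\M$ supported in $Y$ such that $u^!\M$
is $\OO_{\YY,\Q}$-coherent for the local smooth liftings $u\colon\YY\to\U$
of $Y\hookrightarrow U$. The module $u^!\M$ is then the realization on
$\YY$ of the isocrystal. The functor commutes with the inverse images of
\ref{pull}, transitively. On realizations, the commutation isomorphism is
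given by $u'^!\RG_{Y'}\riso u'^!$ and the transitivity of extraordinary
inverse images.
\end{vide}

\begin{defi}\label{sm}
Let $\Sm(\bY)$ be the category of coherent $\D(\hd T)$-modules $\E$ such
that $\E|_\U\cong\spe_{Y\hookrightarrow\U,+}(\widehat\E)$ for a convergent
isocrystal $\widehat\E$ on $Y$. Following \cite[6.2.1]{Ca3}, let
$\Isoc^{\dagger\dagger}(\bY)$ be the full subcategory of those $\E$ for
which $\E$ and $\DD_T\E$ are overcoherent. An object of
$F\text{-}\Isoc^{\dagger\dagger}(\bY)$ is such an $\E$ with an isomorphism
$\E\cong F^*\E$.
\end{defi}

By \ref{cons} and \ref{conv}, the objects of $\Sm(\bY)$ are supported in
$X$, the category is stable under kernels, cokernels and $\DD_T$, and
$\E\mapsto\widehat\E$ is exact and faithful. We say that a morphism
$\widehat\E\to\widehat\E'$ \emph{extends} if it comes from a morphism
$\E\to\E'$.

Let $\E\in\Sm(\bY)$. The complex $f^*\E$ is coherent if $\E$ is
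overcoherent, or if $f$ is Frobenius or the inclusion of an open subframe.
In these cases $f^*\E$ lies in $\Sm(\bY')$ and its convergent isocrystal is
$f^*\widehat\E$.

\begin{vide}[The case $X=P$]\label{amb}
The functor $\spe_*$ identifies coherent $j^\dagger\OO_{\PP_K}$-modules
with coherent $\OO(\hd T)$-modules \cite[\S4.4]{Be1}. By a theorem of
Berthelot it induces an equivalence
$\Isoc^\dagger(U/K)\cong\Sm(\PP,T,P)$ (\cite[4.4.5]{Be1},
\cite[2.2.12]{Ca2}). It commutes with inverse images, by isomorphisms which
restrict on $\U$ to those of \ref{conv} (\cite[\S4]{Ca5},
\cite[\S4.6]{Be4}). Its values are overcoherent \cite[6.1.4]{Ca3}.
\end{vide}

\subsection{Change of divisor}

\begin{vide}
Let $\E$ be a coherent $\D(\hd T)$-module supported in a closed subset $X$.
For each divisor $Z\supset X$ we have $\E(\hd Z)=0$, by \ref{cons}. Since
$X$ is a finite intersection of such divisors, it follows that
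\begin{equation}\label{supp}
 \RG_X\E=\E,\qquad\text{and}\qquad
 \E=\E(\hd Z)\ \text{ for every closed $Z$ with } Z\cap X\subset T.
\end{equation}
Indeed, for such $Z$ we have
$\RG_Z\E=\RG_{Z\cap X}\E=\RG_{Z\cap X}\RG_T\E=0$.
\end{vide}

\begin{lemm}\label{local}
Let $\E,\E'\in\Sm(\bY)$. A morphism $\widehat\E\to\widehat\E'$ which
extends locally on $Y$ extends.
\end{lemm}

\begin{proof}
Let $T_1,\dots,T_m\supset T$ be divisors with intersection $Z$. We claim
that $\E(\hd Z)$ has no cohomology in negative degrees and that
\[
 \mathcal H^0\bigl(\E(\hd Z)\bigr)=\ker\Bigl(\bigoplus_\alpha
 \E(\hd T_\alpha)\to\bigoplus_{\alpha<\beta}
 \E(\hd T_\alpha\cup T_\beta)\Bigr).
\]
For $m=1$ this is flatness. In general put $Z'=\bigcap_{\alpha<m}T_\alpha$.
Both $Z'$ and $Z'\cup T_m$ are intersections of $m-1$ divisors, so the
claim follows by induction from the triangle
$\E(\hd Z)\to\E(\hd Z')\oplus\E(\hd T_m)\to\E(\hd Z'\cup T_m)\to$.

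If the $X\setminus T_\alpha$ cover $Y$, this kernel is $\E$ by
\eqref{supp}, and likewise for $\E'$. The local extensions agree on
overlaps by faithfulness, so they induce a morphism between the kernels.
\end{proof}

For overcoherent $F$-isocrystals, independence of the divisor goes back to
\cite[6.3.4]{Ca3}. The following argument needs only coherence.

\begin{prop}\label{divisor}
Let $T\subset T'$ be divisors and $X$ a closed subset of $P$ with
$X\cap T=X\cap T'$. Extension and restriction of scalars are quasi-inverse
equivalences between the coherent modules supported in $X$ over
$\D(\hd T)$ and over $\D(\hd T')$.
\end{prop}

\begin{proof}
It suffices to show that a coherent $\D(\hd T')$-module $\E$ supported in
$X$ is $\D(\hd T)$-coherent. The unit of the adjunction is then an
isomorphism by \eqref{supp}, and the counit by \ref{cons}.

We may assume that $P$ is affine and integral, that $X\neq P$, and that
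$T=V(h)$ and $T'=V(h')$. By the Nullstellensatz, $h^N=ch'$ on $X$ for some
$N\geq1$ and $c\in\OO(P)$. Adding to $c$ a function which vanishes on $X$,
we arrange that $c\neq0$. By \eqref{supp}, $\E$ is coherent over
$\D(\hd T'')$, where $T''=V(ch')$.

Let $\gamma,\gamma''\colon\PP\to\PP\times\widehat\Pj^1$ be the graphs of
liftings of $h^N$ and $ch'$, and let $S=P\times\{0\}$. Then
\[
 \gamma^{-1}(S)=T,\qquad \gamma''^{-1}(S)=T'',\qquad
 \gamma(X)=\gamma''(X).
\]
So $\gamma''_+\E$ is a coherent $\D(\hd S)$-module supported in
$\gamma(P)$. By \ref{direct}(a) it is isomorphic to $\gamma_+\FF$ for a
coherent $\D(\hd T)$-module $\FF$. Both graphs are sections of the
projection to $\PP$. Taking direct images under this projection, as
quasi-coherent complexes, gives $\E\cong\FF$. Applying $(\hd T)$, which
changes neither side, makes this isomorphism $\D(\hd T)$-linear.
\end{proof}

\section{The $\D$-module of an overconvergent isocrystal}

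\subsection{Extension of isocrystals up to a direct summand}

The first lemma and its proof are those of \cite[5.2.1]{Ac}, after
\cite{Ke2}.

\begin{lemm}\label{kedlaya}
An affine variety $W$ which is \'etale over $\A^n_k$ admits a finite
\'etale morphism to $\A^n_k$.
\end{lemm}

\begin{proof}
Choose $y_1,\dots,y_l\in\OO(W)$, with $l\geq n$ minimal, such that
$dy_1,\dots,dy_n$ is a basis of $\Omega^1_W$ and $\OO(W)$ is finite over
$k[y_1,\dots,y_l]$. Suppose $l>n$. Then the $y_i$ satisfy a nonzero
polynomial relation. Let $e$ be a multiple of $p$ larger than its degree,
and put $y_i'=y_i-y_l^{e^i}$ for $i<l$. As in Noether normalization, the
relation makes $y_l$ integral over $k[y'_1,\dots,y'_{l-1}]$. Since
$dy'_i=dy_i$, this contradicts minimality.
\end{proof}

\begin{lemm}\label{retract}
Let $Y$ be a smooth affine variety. There are a finite \'etale morphism
$w\colon W\to\A^n_k$ and morphisms $s\colon Y\to W$, $\rho\colon W\to Y$
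with $\rho s=\mathrm{id}$.
\end{lemm}

\begin{proof}
Embed $Y$ as a closed subvariety of $\A^n$. As $Y$ is affine, its tangent
bundle has a complement $N$ in the trivial bundle $Y\times\A^n$. The map
$N\to\A^n$, $(y,v)\mapsto y+v$, is \'etale along the zero section. As $N$
is affine, some function on $N$ equals $1$ on the zero section and vanishes
on the non-\'etale locus. Let $W$ be the open set where it is invertible,
$s$ the zero section and $\rho$ the projection. Now apply \ref{kedlaya}.
\end{proof}

\begin{prop}\label{summand}
Let $Y$ be a smooth closed subvariety of an affine variety $U$. Every
$E\in\Isoc^\dagger(Y/K)$ is a direct summand of $G|_Y$ for some
$G\in\Isoc^\dagger(U/K)$.
\end{prop}

\begin{proof}
Take $w,s,\rho$ as in \ref{retract} and put $M=\rho^*E$. Overconvergent
isocrystals have direct images under finite \'etale morphisms
\cite[\S5]{Ts}. Here $w$ lifts to a finite \'etale map $A\to B$ of
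Monsky--Washnitzer algebras, $M$ is a $B$-module with connection, and
$w_*M$ is the same module viewed over $A$. The idempotent of the diagonal
in $B\otimes_AB$ is horizontal, like every idempotent. It exhibits $M$ as a
direct summand of $w^*w_*M=B\otimes_AM$.

Hence $E=s^*M$ is a direct summand of $(ws)^*w_*M$. As $U$ is affine,
$ws\colon Y\to\A^n$ extends to a morphism $g\colon U\to\A^n$. Take
$G=g^*w_*M$.
\end{proof}

\subsection{Construction: the case of isocrystals coming from $U$}

\begin{vide}\label{GY}
Let $\bY=(\PP,T,X)$ be a frame, and let $r$ be the codimension of $Y$ in
$U$. For $G\in\Isoc^\dagger(U/K)$ put
\[
 \G=\spe_*G,\qquad \G_Y=\RG_X\G\,[r].
\]
This is the inverse image of $\G$ under $\bY\to(\PP,T,P)$. By \ref{amb}
and \ref{over}, it is an overcoherent object of $\Sm(\bY)$, with convergent
isocrystal $\widehat G|_Y$. By \ref{amb} and transitivity, the functor
$G\mapsto\G_Y$ commutes with inverse images, compatibly with this
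identification.
\end{vide}

\begin{prop}\label{hom}
Let $G,G'\in\Isoc^\dagger(U/K)$. A morphism
$\psi\colon\widehat G|_Y\to\widehat G'|_Y$ is overconvergent if and only if
it extends to a morphism $\G_Y\to\G'_Y$.
\end{prop}

\begin{proof}
Both conditions are local on $Y$, by \ref{isoc} and \ref{local}. So we may
assume that $Y$ is nonempty and that its ideal in $U$ is generated by $r$
functions. We may also replace $X$ by $X\cup T$.

Both conditions are moreover local on $\PP$, because extensions are unique.
We therefore replace $\PP$ by an affine open subset on which $T$ has an
equation. Multiply the $r$ functions by a high power of this equation and
lift them. We obtain $t_1,\dots,t_r\in\OO(\PP)$ whose zero sets $Z_i$ in
$P$ are divisors with intersection $X$. Put $I=(t_1,\dots,t_r)$ and
$\XX=V(I)\subset\PP$. By the Jacobian criterion,
$u\colon\YY=\XX\cap\U\hookrightarrow\U$ is a smooth lifting of $Y$. We show
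that each of the two conditions is equivalent to the following one:
\begin{itemize}
\item[$(*)$] the realization $\psi_\YY$ is the restriction to $\U$ of an
$\OO(\hd T)$-linear map $\phi\colon\G/I\G\to\G'/I\G'$.
\end{itemize}

\emph{(a) Isocrystals.} The formal scheme $\XX$ is smooth along $Y$, so
overconvergence can be tested on it. There $G|_Y$ is realized by $G/IG$,
which corresponds to $\G/I\G$ under $\spe_*$. A linear extension of
$\psi_\YY$ is automatically horizontal, by the last sentence of
\ref{isoc}. So $\psi$ is overconvergent if and only if $(*)$ holds.

\emph{(b) The sections killed by $I$.} Write $\M^I$ for the subsheaf of a
module $\M$ killed by $I$. Let $\mathcal K$ be the Koszul complex of
$t_1,\dots,t_r$, in degrees $-r,\dots,0$. As
$\RG_X=\RG_{Z_1}\cdots\RG_{Z_r}$, the cone of $\G_Y[-r]\to\G$ is a
successive extension of complexes of $\D(\hd Z_i)$-modules, $1\le i\le r$.
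Since $t_i$ is invertible in $\OO(\hd Z_i)$, tensoring with $\mathcal K$
kills this cone. Taking $\mathcal H^0$ gives an $\OO(\hd T)$-linear
isomorphism
\begin{equation}\label{koszul}
 (\G_Y)^I\riso\G/I\G .
\end{equation}
On coherent complexes over $\U$, the functor $u^!$ is
$\mathcal K\otimes(-)[-r]$. In particular it is $\M\mapsto\M^I$ on coherent
modules supported in $Y$. Over $\U$, the map \eqref{koszul} is thus
$u^!\RG_Y\G[r]\riso u^!\G[r]$, which is the identification of realizations
used in \ref{GY}. We treat \eqref{koszul} as an equality, and do the same
for $G'$.

Let $\Psi\colon\G_Y|_\U\to\G'_Y|_\U$ be the morphism given by $\psi$. On
the sections killed by $I$ it induces $\psi_\YY$. So an extension of $\Psi$
to $\PP$ induces a map $\phi$ as in $(*)$.

\emph{(c) Extending the graph.} Conversely, let $\phi$ be given. Shrinking
$\PP$, choose finitely many generators $m_j$ of $\G/I\G$. Let
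$\NN\subset\G_Y\oplus\G'_Y$ be the $\D(\hd T)$-submodule generated by the
pairs $(m_j,\phi(m_j))$. It is coherent, being a finitely generated
submodule of a coherent module.

Let $\Gamma$ be the graph of $\Psi$. Over $\U$ the chosen pairs lie in
$\Gamma$, and they generate the $\OO_{\U,\Q}$-module $\Gamma^I$. Hence
$\NN|_\U\subset\Gamma$, and this inclusion becomes an equality under $u^!$.
By \ref{direct}(a), $\NN|_\U=\Gamma$. The first projection $\NN\to\G_Y$ is
therefore an isomorphism on $\U$, and so everywhere by \ref{cons}. Thus
$\NN$ is the graph of an extension of $\Psi$.
\end{proof}

\subsection{Construction: the general case}

\begin{defi}\label{assoc}
Let $E\in\Isoc^\dagger(Y/K)$. A module \emph{associated with $E$} is an
object $\E\in\Sm(\bY)$, together with an identification
$\widehat\E=\widehat E$, for which the following holds locally on $Y$.
There are $G\in\Isoc^\dagger(U/K)$ and morphisms
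$E\xrightarrow{i}G|_Y\xrightarrow{q}E$ with $qi=\mathrm{id}$, such that
$\widehat\imath$ and $\widehat q$ extend to morphisms $\E\to\G_Y\to\E$.
\end{defi}

\begin{lemm}\label{unique}
Let $\E$ and $\E'$ be associated with $E$ and $E'$.
\begin{enumerate}
\item[(a)] If $f\colon\bY'\to\bY$ is a morphism of frames and $f^*\E$ is
coherent, then $f^*\E$ is associated with $f^*E$.
\item[(b)] A morphism $\psi\colon\widehat E\to\widehat E'$ is
overconvergent if and only if it extends to $\E\to\E'$.
\end{enumerate}
In particular, two modules associated with $E$ are isomorphic by a unique
isomorphism inducing the identity of $\widehat E$.
\end{lemm}

\begin{proof}
For (a), pull back the covering and the data $G,i,q$, using \ref{GY}.
Assertion (b) is local on $Y$. By (a) for open subframes, we may assume
that data $G,i,q$ and $G',i',q'$ exist on $\bY$. Put
$\chi=\widehat\imath\,'\psi\,\widehat q$, so that
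$\psi=\widehat q\,'\chi\,\widehat\imath$. Each of the two conditions holds
for $\psi$ exactly when it holds for $\chi$, and \ref{hom} applies to
$\chi$. For the last assertion take $\psi=\mathrm{id}$.
\end{proof}

\begin{prop}\label{exist}
Every $E\in\Isoc^\dagger(Y/K)$ has an associated module $\spe_+E$, and this
module is overcoherent. The functor
$\spe_+\colon\Isoc^\dagger(Y/K)\to\Sm(\bY)$ is exact and fully faithful. It
commutes with inverse images, Frobenius included, compatibly with their
transitivity.
\end{prop}

\begin{proof}
Suppose first that $U$ is affine. By \ref{summand}, $E$ is the image of an
idempotent $e$ of some $G|_Y$. By \ref{hom}, $\widehat e$ extends to an
endomorphism of $\G_Y$, which is idempotent by faithfulness. Its image is
associated with $E$, and is overcoherent as a direct summand of $\G_Y$.

In general, cover $\PP$ by finitely many dense affine open subsets
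$\PP_\alpha$, and put $T_\alpha=T\cup(P\setminus P_\alpha)$. Then
$P\setminus T_\alpha$ is affine. So the restriction of $E$ has an
overcoherent associated module $\E_\alpha$ on $(\PP,T_\alpha,X)$. By
\ref{unique} there are canonical isomorphisms
$\E_\beta(\hd T_\alpha)\cong\E_\alpha(\hd T_\beta)$, and by their
uniqueness they satisfy the cocycle condition.

On $\PP_\alpha$ the divisors $T_\alpha$ and $T$ coincide. Hence the sheaves
$\E_\alpha|_{\PP_\alpha}$ are overcoherent $\D(\hd T)$-modules, and they
glue to an overcoherent $\E\in\Sm(\bY)$ with $\widehat\E=\widehat E$. For
fixed $\alpha$, the isomorphisms
\[
 \E(\hd T_\alpha)|_{\PP_\beta}=\E_\beta(\hd T_\alpha)|_{\PP_\beta}
 \cong\E_\alpha(\hd T_\beta)|_{\PP_\beta}=\E_\alpha|_{\PP_\beta}
\]
glue to an isomorphism $\E(\hd T_\alpha)\cong\E_\alpha$ inducing the
identity on $\widehat E$. So $\E$ is associated with $E$.

Functoriality and full faithfulness are \ref{unique}(b). Exactness can be
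checked on $\U$. The isomorphisms $f^*\spe_+\cong\spe_+f^*$ come from
\ref{unique}(a). They are natural and transitive because they induce the
identity on convergent isocrystals.
\end{proof}

When $X=P$, taking $G=E$ in \ref{assoc} shows that $\spe_+=\spe_*$.

\section{The equivalence of categories}

\subsection{Essential image: the case of a finite \'etale cover of affine
space}

\begin{vide}\label{graph}
Let $\bY=(\PP,T,X)$ be a frame and $w\colon Y\to\A^d_k$ a finite \'etale
morphism. Let $H\subset\Pj^d_k$ be the hyperplane at infinity. Write $a$
and $b$ for the projections of $\QQ=\PP\times\widehat\Pj^d$ onto its two
factors, and put $T_1=a^{-1}(T)$, $T_2=b^{-1}(H)$.

The graph of $w$ is closed in $Q\setminus T_1$ because $Y$ is closed in
$U$. It is closed in $Q\setminus T_2$ because $w$ is proper. If $X'$
denotes its closure in $Q$, we get three frames with open part $Y$:
\[
 \bY_1=(\QQ,T_1,X'),\qquad \bY_2=(\QQ,T_2,X'),\qquad
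 \bY_{12}=(\QQ,T_1\cup T_2,X').
\]
The projections are morphisms of frames $a\colon\bY_1\to\bY$ and
$b\colon\bY_2\to(\widehat\Pj^d,H,\Pj^d)$.

Lift $w$ to a finite \'etale morphism
$\widetilde w\colon\YY\to\widehat\A^d$. As $\YY$ is affine and $\U$ is
smooth, $Y\hookrightarrow U$ lifts to a closed immersion
$v\colon\YY\to\U$. Then $u=(v,\widetilde w)$ is a closed immersion of $\YY$
into each of $\QQ\setminus T_1$ and $\QQ\setminus T_2$.
\end{vide}

\begin{prop}\label{surj}
The functor $\spe_+\colon\Isoc^\dagger(Y/K)\to\Sm(\bY_i)$ is an
equivalence for $i=1,2$.
\end{prop}

\begin{proof}
For a coherent module supported in $X'$, membership in $\Sm$ can be read on
a neighbourhood of $Y$. So by \ref{divisor} the restriction functors
$\Sm(\bY_i)\to\Sm(\bY_{12})$ are equivalences. They commute with $\spe_+$,
and it is therefore enough to treat $i=2$.

Let $\E\in\Sm(\bY_2)$. The complex $b_+\E$ is $\D(\hd H)$-coherent. Since
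$\widetilde w$ is finite \'etale we have, functorially in $\E$,
\[
 (b_+\E)|_{\widehat\A^d}\cong b_+u_+u^!\E\cong\widetilde w_+u^!\E
 =\widetilde w_*u^!\E ,
\]
and this is a coherent $\OO_{\widehat\A^d,\Q}$-module. It follows that
$b_+$ is faithful on $\Sm(\bY_2)$. It also follows, by \ref{cons} and
\ref{amb}, that $b_+\E\cong\spe_*G$ for some $G\in\Isoc^\dagger(\A^d/K)$.

By \eqref{supp}, the unit $\E\to b^!b_+\E$ factors through a morphism
\[
 \eta\colon\E\to\RG_{X'}b^!b_+\E=b^*\spe_*G\cong\spe_+(w^*G).
\]
Let $\iota$ be the inclusion of $\ker\eta$ in $\E$. Its composite with the
unit is zero, and this composite is adjoint to $b_+(\iota)$. Thus
$b_+(\iota)=0$, so $\iota=0$ and $\eta$ is injective.

Applying the same argument to the cokernel of $\eta$ gives an exact
sequence $0\to\E\to\spe_+E_0\to\spe_+E_1$. Since $\spe_+$ is exact and
fully faithful, $\E$ lies in its essential image.
\end{proof}

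The next lemma is a special case of the invariance results of
\cite[\S3.2]{Ca1}. We include a proof.

\begin{lemm}\label{counit}
If $\E\in\Sm(\bY)$ is overcoherent, then $a_+a^*\E\cong\E$.
\end{lemm}

\begin{proof}
Let $c\colon a_+a^*\E\to\E$ be adjoint to the canonical map
$\lambda\colon a^*\E=\RG_{X'}a^!\E\to a^!\E$. Then $\lambda$ factors
through $a^!(c)$, and $u^!(\lambda)$ is an isomorphism. So
$v^!(c)=u^!a^!(c)$ is a split epimorphism. Over $\U$ we have
\[
 a_+a^*\E\cong a_+u_+u^!a^*\E\cong v_+v^!\E\cong\E .
\]
Thus $v^!(c)$ is a surjection between isomorphic coherent
$\OO_{\YY,\Q}$-modules, and hence an isomorphism. By \ref{direct}(a) and
\ref{cons}, $c$ is an isomorphism.
\end{proof}

\subsection{The case of a frame}

\begin{theo}\label{frame}
Let $\bY=(\PP,T,X)$ be a frame. For $\E\in\Sm(\bY)$ the following are
equivalent:
\begin{enumerate}
\item[(i)] $\E$ lies in the essential image of $\spe_+$;
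\item[(ii)] $\E$ is overcoherent;
\item[(iii)] $\E$ and $\DD_T\E$ are overcoherent.
\end{enumerate}
Consequently $\spe_+$ gives equivalences
$(F\text{-})\Isoc^\dagger(Y/K)\cong
(F\text{-})\Isoc^{\dagger\dagger}(\bY)$ which commute with inverse images.
\end{theo}

\begin{proof}
The values of $\spe_+$ are overcoherent, and (iii) implies (ii). So it
suffices to assume (ii) and to show that both $\E$ and $\DD_T\E$ satisfy
(i).

Condition (i) is local on $Y$. Indeed, suppose that $\FF\in\Sm(\bY)$
restricts to $\spe_+E_\alpha$ on the members of a covering. By
\ref{unique}(b), the gluing isomorphisms of $\widehat\FF$ are
overconvergent. So the $E_\alpha$ glue to an isocrystal $E$, and $\FF$ is
associated with $E$ because Definition \ref{assoc} is local.

We may therefore assume that $Y$ is affine and has \'etale coordinates. By
\ref{kedlaya} we are then in the situation of \ref{graph}. By \ref{surj},
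every object of $\Sm(\bY_1)$ has the form $a^*\spe_+E$. By \ref{counit},
its image under $a_+$ is $\spe_+E$. Thus $a_+$ sends all of $\Sm(\bY_1)$
into the essential image of $\spe_+$. This applies to
\[
 \E\cong a_+(a^*\E)\qquad\text{and}\qquad
 \DD_T\E\cong a_+(\DD_{T_1}a^*\E),
\]
where we have used \ref{counit} and \ref{direct}(b).

The last assertion now follows from \ref{exist}. The equivalence commutes
with $F^*$, so it matches Frobenius structures. The isomorphisms
$f^*\spe_+\cong\spe_+f^*$ respect these structures, by transitivity applied
to $fF=Ff$.
\end{proof}

\subsection{The case of a smooth variety}

\begin{vide}\label{atlas}
Let $Y$ be a smooth variety. An \emph{atlas} $\mathcal A$ of $Y$ is a
finite open covering $(Y_\alpha)$ together with frames
$\bY_\alpha=(\PP_\alpha,T_\alpha,X_\alpha)$ whose open parts are the
$Y_\alpha$. Atlases exist, since an affine variety is closed in some
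$\A^n=\Pj^n\setminus H$. The intersection $Y_\alpha\cap Y_\beta$ has the
frame
\[
 \bY_{\alpha\beta}=\bigl(\PP_\alpha\times\PP_\beta,\
 p_1^{-1}(T_\alpha)\cup p_2^{-1}(T_\beta),\
 \overline{Y_\alpha\cap Y_\beta}\bigr),
\]
and triple intersections have similar frames $\bY_{\alpha\beta\gamma}$.

As in \cite[1.1.2]{Ca4}, an object of
$(F\text{-})\Isoc^{\dagger\dagger}(Y,\mathcal A/K)$ is a family of objects
$\E_\alpha\in(F\text{-})\Isoc^{\dagger\dagger}(\bY_\alpha)$ with
isomorphisms $p_2^*\E_\beta\cong p_1^*\E_\alpha$ on the
$\bY_{\alpha\beta}$, subject to the cocycle condition on the
$\bY_{\alpha\beta\gamma}$. Morphisms are families of morphisms compatible
with these isomorphisms.
\end{vide}

\begin{theo}\label{main}
For every smooth variety $Y$ and every atlas $\mathcal A$ of $Y$, there is
a canonical equivalence of categories
\[
 \spe_{Y,+}\colon(F\text{-})\Isoc^\dagger(Y/K)\cong
 (F\text{-})\Isoc^{\dagger\dagger}(Y,\mathcal A/K).
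\]
In particular the right-hand side, which is the category
$(F\text{-})\Isoc^{\dagger\dagger}(Y/K)$ of overcoherent
$(F\text{-})$isocrystals on $Y$, is canonically independent of
$\mathcal A$.
\end{theo}

\begin{proof}
Apply \ref{frame} to the frames $\bY_\alpha$, $\bY_{\alpha\beta}$ and
$\bY_{\alpha\beta\gamma}$. The resulting equivalences commute transitively
with the projections. They therefore identify the right-hand side with the
category of descent data of overconvergent $(F\text{-})$isocrystals for the
Zariski covering $(Y_\alpha)$. By \ref{isoc}, this is the left-hand side.
\end{proof}

\begin{rema}
On $F$-isocrystals our functor is isomorphic to that of \cite{Ca4}. Both
restrict away from the divisors to
$E\mapsto\spe_{Y\hookrightarrow\U,+}(\widehat E)$. So they differ by an
autoequivalence of $F\text{-}\Isoc^\dagger(Y/K)$ lying over the identity of
the category of convergent $F$-isocrystals. By Kedlaya's theorem
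\cite{Ke1}, it is isomorphic to the identity. That theorem is needed only
for this remark.
\end{rema}

\subsection{Application to the d\'evissage of overcoherent $F$-complexes}

The deduction below is the one in \cite[\S3.1]{Ca4}. It uses one more
earlier result: an overcoherent $F\text{-}\D^\dagger_{\YY,\Q}$-module on a
smooth formal scheme $\YY$ is $\OO_{\YY,\Q}$-coherent on a dense open
subset \cite[2.2.17]{Ca2}.

\begin{coro}\label{dev}
Let $\PP$ be proper and smooth, $T$ a divisor of $P$, and $\E$ a bounded
overcoherent $F$-complex of $\D(\hd T)$-modules supported in a closed
subset $X_0$. There are divisors $T_1,\dots,T_m\supset T$, with $T_m=T$,
having the following property. For $0\leq i<m$ put
$X_i=X_0\cap T_1\cap\dots\cap T_i$. Then $Y_i=X_i\setminus T_{i+1}$ is
smooth, and each cohomology sheaf of $\RG_{X_i}\E(\hd T_{i+1})$ is the
image under $\spe_+$ of an overconvergent $F$-isocrystal on $Y_i$.
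\end{coro}

\begin{proof}
Suppose that $X_i$ has been constructed. If $X_i\subset T$, put
$T_{i+1}=T$ and stop. Otherwise choose an affine open $\U'\subset\U$ such
that $X_i\cap U'$ is smooth and irreducible, and let
$u\colon\YY\hookrightarrow\U'$ be a smooth lifting of it. The finitely many
nonzero modules $u^!\mathcal H^j(\RG_{X_i}\E|_{\U'})$ are overcoherent.
After shrinking $\U'$, with $X_i\cap U'$ still nonempty, they are
$\OO_{\YY,\Q}$-coherent.

Put $T_{i+1}=P\setminus U'$. The cohomology sheaves in question are then
overcoherent objects of $\Sm(\PP,T_{i+1},X_i)$ with Frobenius structure,
and \ref{frame} applies. Since $X_{i+1}\subsetneq X_i$, the process stops.
\end{proof}

\end{document}
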